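\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\der}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand\lemref[1]{Lemma~\ref{#1}}
\newcommand\thmref[1]{Theorem~\ref{#1}}
\newcommand\propref[1]{Proposition~\ref{#1}}
\newcommand\corref[1]{Corollary~\ref{#1}}
\newcommand\remref[1]{Remark~\ref{#1}}
\newcommand\secref[1]{\S\ref{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
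\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{General Zakharov-Shabat equations with arbitrary sets of times
and the Toda lattice hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noumi and Takebe reconstructed the Lax operators of the KP and the
modified KP hierarchies from the Zakharov-Shabat equations for monic
operators of all orders, and left the Toda lattice hierarchy open. We
settle the Toda case. We also show that neither monicity nor the presence
of all orders is needed: under a non-degeneracy condition, any finite or
infinite Zakharov-Shabat system of scalar differential or difference
operators is equivalent to a pull-back of a solution of the KP or the Toda
lattice hierarchy. The BKP, CKP, multi-component KP and dispersionless
hierarchies are treated as well.
\end{abstract}

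\section*{Introduction}

The Toda lattice hierarchy of Ueno and Takasaki \cite{UT} governs two
series in the shift operator $\Lambda=e^{\der_s}$,
\[
 L=\Lambda+u_0+u_{-1}\Lambda^{-1}+\dotsb,\qquad
 \bar L=\bar u_{-1}\Lambda^{-1}+\bar u_0+\bar u_1\Lambda+\dotsb.
\]
Its {\em Lax representation} is
\[
 \frac{\der L}{\der t_i}=[B_i,L],\qquad
 \frac{\der\bar L}{\der t_i}=[B_i,\bar L],
\]
where $B_i$ runs over the truncated powers $(L^n)_+$ and $(\bar L^n)_-$,
each with its own time $t_i$. Its {\em Zakharov-Shabat representation} is
\[
 \left[\frac{\der}{\der t_i}-B_i,\frac{\der}{\der t_j}-B_j\right]=0.
\]
Sato's KP hierarchy \cite{Sa} has the same two descriptions, with one
microdifferential operator in place of the pair $(L,\bar L)$.

The second set of equations makes sense for operators $B_i$ which are not
known to come from a Lax operator, and one may ask whether it forces a Lax
operator to exist. This question, due to Krichever, was first studied by
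Takebe \cite{T}. Noumi and Takebe \cite[Theorems 1.9 and 2.5]{NT} gave
complete proofs of the affirmative answer for the KP and the modified KP
hierarchies, assuming that exactly one monic operator of each order
$n=1,2,\dotsc$ is given. They reported that the argument of \cite{T} for
the Toda lattice hierarchy has gaps which they could not fill, the main
difficulty being the non-monic operators. They also listed the BKP
hierarchy, reductions and dispersionless hierarchies as open cases. For a
single Zakharov-Shabat equation, the closest result we know is that of
Krichever and Phong \cite[\S II]{KrPh}, who relate it to the flows of a
hierarchy when the coefficients are doubly periodic and satisfy certain
constraints.

Here we answer the question for the Toda lattice hierarchy
(\thmref{thm:toda}). We obtain the answer from more general statements, in
which the set of times is arbitrary, and orders may be missing or repeated.
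Call an operator {\em elliptic} if its leading coefficient is invertible.
\begin{itemize}
\item For differential operators it suffices that every order which occurs
is at most the order of some elliptic $B_j$. After a change of $x$ and a
gauge transformation we then have
\[
 \sum_i B_i\,dt_i=\sum_{k\geq1}(L^k)_+\,dT_k(t),
\]
where $L$ is a solution of the KP hierarchy evaluated at $T=T(t)$
(\thmref{thm:kp}). For finitely many operators with holomorphic
coefficients the hypothesis holds automatically at a generic point.
\item For difference operators we ask the same at both ends
$\Lambda=\infty$ and $\Lambda=0$, and also that the orders of the elliptic
operators have greatest common divisor $1$. After a gauge transformation,
\[
 \sum_i B_i\,dt_i=\sum_{k\geq1}(L^k)_+\,dT_k(t)
 +\sum_{k\geq1}(\bar L^k)_-\,d\bar T_k(t)
\]
with a solution of the Toda lattice hierarchy (\thmref{thm:difference}).
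\item Neither hypothesis can be dropped (\remref{rem:counter} and
\propref{prop:sharp}).
\end{itemize}

We use the semicommutativity estimates of \cite{NT}, but we do not correct
an approximate Lax operator order by order. We look for a first-order
operator whose iterated covariant derivatives all have order at most one,
and apply to it Katz's projector onto horizontal sections \cite{Ka}. In the
difference case we first make all coefficients polynomial in $s$, by a
splitting argument of the kind used by Wilson \cite{W} and by Drinfeld and
Sokolov \cite{DS}. After this step roots of operators behave as in the
differential case.

The paper has three parts. In \secref{sec:kp} we fix the notation
(\secref{subsec:review}), prove the estimates (\secref{subsec:semi}),
construct the Lax operator (\secref{subsec:constr}) and recover the KP
hierarchy (\secref{subsec:rec}). The Toda lattice hierarchy is treated
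along the same lines in \secref{sec:toda}. The remaining hierarchies are
the subject of \secref{sec:other}.

\section{Zakharov-Shabat equations for the KP hierarchy with arbitrary times}
\label{sec:kp}

\subsection{Review of operator algebras and the KP hierarchy}
\label{subsec:review}

Let $\calA$ be a commutative $\Comp$-algebra, $I$ a finite or countable
set, $t=(t_i)_{i\in I}$ and $\der_i=\der/\der t_i$. For a vector space $V$
we write $V[[t]]$ for the space of all formal sums $\sum_\mu v_\mu t^\mu$
over finitely supported multi-indices $\mu$. We put $\calC=\calA[[t]]$. We
shall use the formal Poincar\'e lemma: if $\varphi_i\in V[[t]]$ satisfy
$\der_j\varphi_i=\der_i\varphi_j$, there is a unique $f\in V[[t]]$ with
$\der_if=\varphi_i$ and $f|_{t=0}=0$.

To avoid repeating arguments later, we consider four algebras at once. Each
has the form $\calE=\calR((z^{-1}))$ and carries a bracket, an integer
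$\epsilon$ and a map $\delta:\calR\to\calR$.
\begin{itemize}
\item[(a)] Microdifferential operators: $\calR=\calA[[x]][[t]]$,
$z=\der=\der_x$, $\epsilon=1$, $\delta f=f_x$.
\item[(b)] Commutative Laurent series: $\calR=\calA[[x]][[t]]$, $z=p$,
$\epsilon\in\{0,1\}$, $\delta f=f_x$, with the Poisson bracket
$[X,Y]=p^{1-\epsilon}(X_pY_x-X_xY_p)$.
\item[(c)] Pseudodifference operators with polynomial coefficients:
$\calR=\calA[s][[t]]$, $z=\Lambda$, $\Lambda f(s)=f(s+1)\Lambda$,
$\epsilon=0$, $\delta f=f(s+1)-f(s)$.
\item[(d)] The same as (c), with the ring of all sequences
$\calR=\calA^{\Integer}[[t]]=\calC^{\Integer}$.
\end{itemize}
In (a), (c) and (d) the bracket is the commutator. In all cases $\delta$ is
surjective with kernel $\calC$.

The order $\ord X$ is the degree of $X$ in $z$. We denote by $\calE(n)$ the
space of elements of order at most $n$ and put
$\gr_n\calE=\calE(n)/\calE(n-1)$. Limits refer to this filtration. We have
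\begin{equation}
 [\calE(m),\calE(n)]\subset\calE(m+n-\epsilon).
\label{order}
\end{equation}
An element is {\em elliptic} if its leading coefficient is a unit of
$\calR$, and {\em monic} if that coefficient is $1$. Elliptic elements are
invertible. We write $X_+$ and $X_-$ for the parts of $X$ containing the
non-negative and the negative powers of $z$.

\begin{defn}
A {\em Zakharov-Shabat system} ({\em ZS system}) is a family
$\{B_i\}_{i\in I}$ in $\calE$ such that
\begin{equation}
 \der_jB_i-\der_iB_j+[B_i,B_j]=0\qquad(i,j\in I).
\label{zs}
\end{equation}
We put $n_i=\max(\ord B_i,0)$ and $\nabla_iX=\der_iX-[B_i,X]$. An element
$X$ is {\em horizontal} if $\nabla_iX=0$ for all $i$. A {\em Lax operator}
is a horizontal elliptic element of order one.
\end{defn}

The $\nabla_i$ are derivations, and \eqref{zs} gives
\begin{equation}
 \nabla_i\nabla_j=\nabla_j\nabla_i,\qquad
 \nabla_iB_j=\der_jB_i,\qquad
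 [B_i,B_j]\in\calE(\max(n_i,n_j)).
\label{basic}
\end{equation}
In the operator cases an invertible $W$ defines the {\em gauge
transformation}
\[
 B_i^W=W^{-1}B_iW-W^{-1}\der_iW .
\]
The result is again a ZS system, and $X$ is horizontal for $\{B_i\}$ if and
only if $W^{-1}XW$ is horizontal for $\{B_i^W\}$.

Our main hypothesis is the following.
\begin{description}
\item[(Ell)] For each $i$ with $n_i>0$ there is an elliptic $B_j$ with
$n_j\geq n_i$.
\end{description}
A stronger condition will give monic Lax operators.
\begin{description}
\item[(Mon)] Either there are monic $B_j$ of arbitrarily large order, or
some $B_j$ is monic of positive order and $n_i<n_j$ for all $i\neq j$.
\end{description}

The {\em KP hierarchy} is the system
\begin{equation}
 \frac{\der\calL}{\der T_k}=[(\calL^k)_+,\calL]\quad(k\geq1),\qquad
 \calL=\der+u_{-1}\der^{-1}+u_{-2}\der^{-2}+\dotsb.
\label{kp}
\end{equation}
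Its flows are commuting derivations of the ring of differential polynomials
in the $u_k$. Hence every initial value with coefficients in $\calA[[x]]$
extends to a unique solution with coefficients in $\calA[[x]][[T]]$; see
\cite{D2}, \cite{M}.

\subsection{Semicommutativity and roots}
\label{subsec:semi}

Let $M=az+\dotsb$ be elliptic of order one. Every $X\in\calE$ has a unique
expansion $X=\sum_kx_kM^k$ with $x_k\in\calR$. We put
$Z_M=\calC((M^{-1}))$; the bracket vanishes on this subalgebra. The next
two lemmas go back to Schur \cite{Sch}. For monic microdifferential
operators compare \cite[Proposition 1.1]{NT}.

\begin{lem}
\label{lem:semi}
In cases (a)--(d), $[M,X]\in\calE(m+1-\epsilon)$ if and only if
$X\in Z_M+\calE(m)$. Moreover, $[M,X]=0$ if and only if $X\in Z_M$.
\end{lem}

\begin{proof}
For $f\in\calR$ we have
$[M,f]\in a(\delta f)z^{1-\epsilon}+\calE(-\epsilon)$, and $[M,f]=0$ if
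$f\in\calC$. So if $k$ is the largest index with $x_k\notin\calC$, then
$[M,X]=\sum_l[M,x_l]M^l$ has order exactly $k+1-\epsilon$.
\end{proof}

\begin{lem}
\label{lem:root}
In cases (a)--(c) the following hold for $n\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\ord D(M^n)=\ord D(M)+n-1$ for every derivation $D$ of $\calE$.
\item The map $[M^n,\cdot\,]:\gr_k\calE\to\gr_{k+n-\epsilon}\calE$ is
surjective.
\item Let $B$ be elliptic of order $n$, and in case (c) let its leading
coefficient lie in $\calC$. Then $B=cM^n$ for some $c\in\calA^\times$ and
some elliptic $M$ of order one. If $B$ is monic, we may take $c=1$ and $M$
monic.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Sigma(Y)=\sum_{l=0}^{n-1}M^lYM^{n-1-l}$. If $Y=yM^k+\dotsb$, then
$\Sigma(Y)=\tilde yM^{k+n-1}+\dotsb$, where $\tilde y=ny$ in cases (a) and
(b), and
\[
 \tilde y(s)=y(s)+y(s+1)+\dots+y(s+n-1)
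\]
in case (c). On $\calA[s]$ the latter map is the sum of $n$ and an operator
which lowers the degree. Thus in all three cases
$\Sigma:\gr_k\calE\to\gr_{k+n-1}\calE$ is bijective.

Statement (i) now follows from $D(M^n)=\Sigma(DM)$, and (ii) from
$[M^n,Y]=\Sigma([M,Y])$ and the surjectivity of $\delta$. For (iii) let $b$
be the leading coefficient of $B$ and $c$ the constant term of $b$. Start
from $(b/c)^{1/n}z$ and determine the lower terms of $M$ one at a time by
inverting $\Sigma$.
\end{proof}

Statement (i) is false in case (d), because $y\mapsto\tilde y$ kills some
periodic sequences. We deal with this in \secref{subsec:constr-toda}.

We also record a consequence of the Leibniz rule. If $D=\nabla_i$ or
$D=[Y,\cdot\,]$, and $X=\sum_{k\leq l}c_kM^k\in Z_M$, then
\begin{equation}
 DX-\sum_{k\leq l}(Dc_k)M^k=\sum_{k\leq l}c_kD(M^k)
 \in\calE(\ord DM+l-1).
\label{chain}
\end{equation}

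\subsection{Construction of the Lax operator}
\label{subsec:constr}

The series in the next lemma is the one used by Katz
\cite[Proposition 8.9]{Ka} for integrable connections over formal power
series.

\begin{lem}
\label{lem:katz}
In cases (a)--(d), let $X$ be elliptic of order one, and suppose that
$\nabla^\mu X\in\calE(1)$ for all multi-indices $\mu$. Then
\[
 \Pi X:=\sum_\mu\frac{(-t)^\mu}{\mu!}\nabla^\mu X
\]
is a Lax operator. If $X$ is monic and $\nabla^\mu X\in\calE(0)$ for all
$\mu\neq0$, then $\Pi X$ is monic.
\end{lem}

\begin{proof}
Each monomial in $t$ receives contributions from finitely many $\mu$, and
all terms lie in $\calE(1)$. So $\Pi X$ is a well-defined element of
$\calE(1)$. It equals $X$ at $t=0$, hence it is elliptic of order one. If
$e_i$ denotes the $i$-th unit multi-index, then
\[
 \nabla_i\Pi X=\sum_\mu\frac{(-t)^\mu}{\mu!}\nabla^{\mu+e_i}X
 -\sum_{\mu_i>0}\frac{(-t)^{\mu-e_i}}{(\mu-e_i)!}\nabla^\mu X=0 .
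\]
The last assertion is clear.
\end{proof}

In general $\nabla_i$ raises the order by $n_i-\epsilon$, so the whole
problem is to find $X$.

\begin{prop}
\label{prop:lax}
In cases (a)--(c), let $\{B_i\}$ be a ZS system satisfying (Ell). In case
(c) assume that the leading coefficients of the $B_i$ of positive order lie
in $\calC$. Then there exists a Lax operator $L$. Under (Mon) it can be
chosen monic.

If the $n_i$ are unbounded, the horizontal elements are exactly the
elements of $\calA((L^{-1}))$.
\end{prop}

\begin{proof}
Let $B_j=cM^N$ be elliptic of order $N\geq1$, as in
\lemref{lem:root} (iii). Since $\nabla_iB_j=\der_jB_i\in\calE(n_i)$,
\lemref{lem:root} (i) gives
\begin{equation}
 \nabla_iM\in\calE(n_i+1-N)\qquad(i\in I).
\label{almost}
\end{equation}

\smallskip\noindent{\em Case 1: the $n_i$ are bounded.}
Put $N=\max n_i$. If $N\leq\epsilon$, every $\nabla_i$ preserves every
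$\calE(k)$ by \eqref{order}, and \lemref{lem:katz} applies to $X=z$. If
(Mon) also holds, then $N=\epsilon=1$ and $\nabla_iz\in\calE(0)$, so
$\Pi z$ is monic.

Let $N>\epsilon$. Choose an elliptic $B_j=cM^N$ and put
\[
 K(k)=\{Y\in\calE(k)\mid\nabla_jY=0\}.
\]
We claim that
\begin{equation}
 \nabla_iK(k)\subset K(k)\qquad(i\in I,\ k\in\Integer).
\label{stable}
\end{equation}
For $Y\in K(k)$ we have $[B_j,Y]=\der_jY\in\calE(k)$, so
$[M,Y]\in\calE(k+1-N)$ by \lemref{lem:root} (i). By \lemref{lem:semi},
\begin{equation}
 Y=Y'+Y'',\qquad Y'\in Z_M\cap\calE(k),\quad Y''\in\calE(k-N+\epsilon).
\label{decomp}
\end{equation}
In the same way $[B_j,B_i]\in\calE(N)$ gives $B_i=B_i'+B_i''$ with
$B_i'\in Z_M$ and $B_i''\in\calE(\epsilon)$. Therefore
\[
 [B_i,Y]=[B_i,Y'']+[B_i'',Y']\in\calE(k)
\]
by \eqref{order}. As $\nabla_i$ commutes with $\nabla_j$, this proves
\eqref{stable}.

It remains to find an elliptic element of order one in $K(1)$. Because
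$N>\epsilon$, the map $\gr_k\calE\to\gr_{k+N-\epsilon}\calE$ induced by
$\nabla_j$ is $-c[M^N,\cdot\,]$. By \lemref{lem:root} (ii) and successive
approximation,
\begin{equation}
 \nabla_j\calE(k)=\calE(k+N-\epsilon)\qquad(k\in\Integer).
\label{onto}
\end{equation}
We have $\nabla_jM\in\calE(1)$ by \eqref{almost}, so there is
$Y\in\calE(1+\epsilon-N)\subset\calE(0)$ with $X:=M-Y\in K(1)$. By
\eqref{stable} and \lemref{lem:katz}, $\Pi X$ is a Lax operator.

Under (Mon) we take $M$ monic. For $i\neq j$ we have $n_i<N$, so both
$\nabla_iM$ and $\nabla_iY$ lie in $\calE(0)$. Thus $\nabla_iX\in K(0)$,
and $\Pi X$ is monic by \eqref{stable}.

\smallskip\noindent{\em Case 2: the $n_i$ are unbounded.}
Choose elliptic operators $B_{j_r}=c_rM_r^{N_r}$ with
$2\leq N_1<N_2<\dotsb$. We first form a limit of corrected roots, as in
\cite[Proposition 1.6]{NT}. Applying \lemref{lem:root} (i) twice to
$[B_{j_{r+1}},B_{j_r}]\in\calE(N_{r+1})$, we get
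$[M_{r+1},M_r]\in\calE(2-N_r)$.

Put $X_1=M_1$. If $X_r\in Z_{M_r}\cap\calE(1)$ is given, then
$[M_{r+1},X_r]\in\calE(2-N_r)$ by \eqref{chain}. So \lemref{lem:semi}
provides $X_{r+1}\in Z_{M_{r+1}}$ with
\[
 X_{r+1}-X_r\in\calE(2-N_r)\subset\calE(0).
\]
The limit $X=\lim X_r$ is elliptic of order one. By \eqref{chain} and
\eqref{almost},
\begin{equation}
 \nabla_iX_r\in\bigl(Z_{M_r}\cap\calE(1)\bigr)+\calE(n_i+1-N_r).
\label{nablaXr}
\end{equation}
In particular $[X_r,\nabla_iX_r]\to0$ as $r\to\infty$. Hence
$\nabla_iX\in\calE(1)$ and $[X,\nabla_iX]=0$, that is,
$\nabla_iX\in Z_X\cap\calE(1)$. By the Leibniz rule $\nabla_i$ then
preserves $Z_X\cap\calE(k)$ for every $k$. So \lemref{lem:katz} yields a
Lax operator $L=\Pi X\in Z_X$.

Under (Mon) we take all $M_r$ monic. Then $X_r=M_r+\dotsb$, so $\calE(1)$
can be replaced by $\calE(0)$ in \eqref{nablaXr}. Thus
$\nabla_iX\in Z_X\cap\calE(0)$ and $L$ is monic.

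Finally let $Y\in\calE(k)$ be horizontal. Then
$[B_{j_r},Y]=\der_{j_r}Y\in\calE(k)$, so $[M_r,Y]$ and $[X_r,Y]$ lie in
$\calE(k+1-N_r)$. In the limit $[X,Y]=0$, so $Y\in Z_X$ and $[L,Y]=0$.
Therefore $Y=\sum_ly_lL^l$ with $y_l\in\calC$. Such a series is horizontal
exactly when $\der_iy_l=0$ for all $i$ and $l$.
\end{proof}

\subsection{Recovery of the KP hierarchy}
\label{subsec:rec}

The new times are read off from the expansion of $B_i$ in powers of $L$, as
in \cite[\S1.4]{NT}. We need a version for non-monic $L$.

\begin{lem}
\label{lem:times}
In cases (a)--(d), let $L$ be a Lax operator. Let $q\leq\epsilon$ be an
integer such that $\der_iL\in\calE(q+1-\epsilon)$ for all $i$. (One can
always take $q=\epsilon$, and $q=\epsilon-1$ if $L$ is monic.) Then there
are unique $T_k\in\calC$ $(k>q)$ with $T_k(0)=0$ such that
\begin{equation}
 B_i=\sum_{k>q}(\der_iT_k)L^k+R_i,\qquad R_i\in\calE(q).
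\label{times}
\end{equation}
We have $\der_iT_k=0$ for $k>\ord B_i$. The $R_i$ form a ZS system, and
$\der_iL=[R_i,L]$.
\end{lem}

\begin{proof}
Since $[B_i,L]=\der_iL$, \lemref{lem:semi} gives a unique decomposition
$B_i=P_i+R_i$ with $P_i=\sum_{q<k\leq\ord B_i}\varphi_{ik}L^k$,
$\varphi_{ik}\in\calC$ and $R_i\in\calE(q)$. Then $\der_iL=[R_i,L]$, and so
\[
 \der_jP_i=\sum_k(\der_j\varphi_{ik})L^k+[R_j,P_i].
\]
When we substitute this into \eqref{zs}, the mixed brackets cancel and we
are left with
\[
 \sum_{k>q}(\der_j\varphi_{ik}-\der_i\varphi_{jk})L^k
 +\bigl(\der_jR_i-\der_iR_j+[R_i,R_j]\bigr)=0 .
\]
The second summand lies in $\calE(q)$ because $2q-\epsilon\leq q$. Hence
both summands vanish, and the Poincar\'e lemma gives the $T_k$.
\end{proof}

For the rest of this section we are in case (a).

\begin{lem}
\label{lem:gauge}
Let $L'$ be a monic Lax operator of a ZS system. Then there are a unit
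$g\in\calR$ and $T_k\in\calC$ with $T_k(0)=0$ such that
$L:=g^{-1}L'g\in\der+\calE(-1)$ and
\begin{equation}
 B_i^g\equiv\sum_{k=1}^{n_i}(\der_iT_k)L^k\mod\calE(-1),
 \qquad \der_iT_k=0\quad(k>n_i).
\label{congr}
\end{equation}
\end{lem}

\begin{proof}
Apply \lemref{lem:times} with $q=0$, and write $R_i=r_i+\dotsb$ and
$L'=\der+u_0+\dotsb$. The terms of order zero in the ZS equations for the
$R_i$ and in $\der_iL'=[R_i,L']$ are $\der_jr_i=\der_ir_j$ and
$\der_iu_0=-(r_i)_x$. So there is $f\in\calR$ without constant term such
that $\der_if=r_i$ and $f_x=-u_0$. Take $g=e^f$.
\end{proof}

\begin{thm}
\label{thm:kp}
Let $\{B_i\}_{i\in I}$ be a ZS system of differential operators satisfying
(Ell). After a change of variable $x\mapsto\tilde x(x,t)$ and a gauge
transformation by a unit $g\in\calR$, the following holds. There are a
solution $\calL(T)$ of the KP hierarchy and series $T_k(t)\in\calC$ with
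$T_k(0)=0$ such that:
\begin{itemize}
\item $T_k$ depends only on those $t_i$ for which $n_i\geq k$;
\item $L=\calL(T(t))$ is a Lax operator, and
\begin{equation}
 B_i=\sum_{k=1}^{n_i}\frac{\der T_k}{\der t_i}(L^k)_+\qquad(i\in I).
\label{pullback}
\end{equation}
\end{itemize}
Under (Mon) no change of $x$ is needed.
\end{thm}

\begin{proof}
\propref{prop:lax} gives a Lax operator $L'=a\der+\dotsb$, with $a=1$ under
(Mon). Put $\tilde x=\int_0^xa^{-1}dx$, so that $\calR=\calC[[\tilde x]]$.
The partial derivatives in the coordinates $(\tilde x,t)$ satisfy
$\tilde\der=a\der$ and
\[
 \der_i-B_i=\tilde\der_i-\bigl(B_i-(\der_i\tilde x)\tilde\der\bigr).
\]
Thus the operators $B_i-(\der_i\tilde x)\tilde\der$ form a ZS system in the
new coordinates, and $L'=\tilde\der+\dotsb$ is a monic Lax operator for it.
Their orders are still at most $n_i$. Indeed, if $n_i=0$, then
$\der_iL'=[B_i,L']\in\calE(0)$, so $\der_ia=0$ and $\der_i\tilde x=0$.

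Now apply \lemref{lem:gauge}. The differential operator part of
\eqref{congr} is \eqref{pullback}.

Let $\calL(T)$ be the solution of \eqref{kp} with $\calL(0)=L|_{t=0}$. Each
$T_k(t)$ has no constant term, and each $t_i$ occurs in only finitely many
of them. Hence a given monomial in $t$ occurs in only finitely many
monomials in the $T_k(t)$, and $\calL(T(t))$ is well defined. Both $L$ and
$\calL(T(t))$ solve the system
\[
 \der_iY=\sum_{k=1}^{n_i}(\der_iT_k)\,[(Y^k)_+,Y]\qquad(i\in I).
\]
This system determines the Taylor coefficients of $Y$ from $Y|_{t=0}$ by
induction on the degree. So $L=\calL(T(t))$.
\end{proof}

\begin{cor}
\label{cor:monic}
Let $S$ be any non-empty set of positive integers, and $\{B_n\}_{n\in S}$ a
ZS system of monic differential operators with $\ord B_n=n$. Then
\eqref{pullback} holds after a gauge transformation alone, and for
$k\in S$
\begin{equation}
 T_k=t_k+(\text{a series in the }t_n\text{ with }n>k).
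\label{triang}
\end{equation}
\end{cor}

\begin{proof}
Condition (Mon) holds, and the leading terms of \eqref{pullback} give
$\der T_k/\der t_k=1$.
\end{proof}

The case $S=\{1,2,3,\dotsc\}$ is the main assertion of
\cite[Theorem 1.9]{NT}. When $S$ has two elements, the corollary says that
every formal solution of a single Zakharov-Shabat equation of this type
comes from a solution of the whole KP hierarchy.

\begin{rem}
\label{rem:mkp}
The same argument covers the microdifferential form of the modified KP
hierarchy \cite{D1}, which is also asked for in \cite[\S3]{NT}. Let
$\{B_n(s)\}$, $s\in\Integer$, be systems as in \corref{cor:monic}. Suppose
that they are linked by operators $P(s)=\der+v(s)$ with
$\der_nP(s)=B_n(s+1)P(s)-P(s)B_n(s)$, that is, $B_n(s)=B_n(s+1)^{P(s)}$.
Take $g$, $T_k$ and $L(0)$ from the system with $s=0$. Transform all the
data by $g$ and put $L(s+1)=P(s)L(s)P(s)^{-1}$. Since
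$P(s)^{-1}\der_nP(s)\in\calE(-1)$, the relations \eqref{congr} and
\eqref{pullback} hold for every $s$ with the same $T_k$.
\end{rem}

\begin{rem}
\label{rem:counter}
It is not enough that some $B_j$ be elliptic. The operators
\[
 B_1=\der^2,\qquad B_2=2t_1\der^3+x\der^2
\]
form a ZS system. If $L=a\der+\dotsb$ were a Lax operator,
\lemref{lem:times} with $q=1$ would give $\der_1T_3=0$ and
$\der_2T_3=2t_1a^{-3}$. Then $2t_1a^{-3}$ would be independent of $t_1$,
which is impossible.
\end{rem}

For finitely many operators with holomorphic coefficients on a connected
domain, (Ell) holds at every point outside a proper analytic subset. Near
such a point the coefficients of the Lax operator can be chosen convergent.

\begin{prop}
\label{prop:hol}
In \thmref{thm:kp} let $I$ be finite, $\calA=\Comp$ and
$N:=\max n_i\geq2$. Suppose that the coefficients of the $B_i$ are
holomorphic near the origin. Then $\tilde x$, $g$, the $T_k$ and all
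coefficients of $L$ can be chosen holomorphic on a common neighbourhood of
the origin.
\end{prop}

\begin{proof}
The functions $\tilde x$, $g$ and $T_k$ are obtained from a Lax operator by
quadratures. So it suffices to find a Lax operator whose coefficients are
holomorphic on a common neighbourhood.

Let $b_i$ be the coefficient of $\der^N$ in $B_i$, and fix $j$ with
$b_j(0)\neq0$. A formal Lax operator $a\der+\dotsb$ and \lemref{lem:times}
with $q=1$ give $b_i=a^N\der_iT_N$. Hence the holomorphic form
$\omega=\sum_i(b_i/b_j)\,dt_i$ does not depend on $x$ and satisfies
$\omega\wedge d\omega=0$. By the Frobenius theorem we can change the times
holomorphically, transforming $\sum_iB_i\,dt_i$ as a one-form, so that
$\omega$ becomes a multiple of $dt_j$. Then $n_i<N$ for $i\neq j$.

Now let $\calR$ be the ring of holomorphic functions on a polydisc on which
the coefficients are holomorphic and $b_j$ has no zeros. Let $\calC$ be the
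subring of functions of $t$. Lemmas \ref{lem:semi} and \ref{lem:root}
remain valid, and so do \eqref{almost}--\eqref{onto}. Write $B_j=cM^N$. For
$y\in\calC$ we have $\nabla_j(yM^k)\in\calE(k)$, so by \eqref{onto} there
is an element
\[
 \ell_k(y)\in K(k)\cap\bigl(yM^k+\calE(k+1-N)\bigr).
\]
From \eqref{almost} and $n_i<N$ we obtain
\begin{equation}
 \nabla_i\ell_k(y)\equiv(\der_iy)M^k\mod\calE(k-1)\qquad(i\neq j).
\label{lift}
\end{equation}
In particular $X=\ell_1(1)$ satisfies $\nabla_iX\in K(0)$.

Suppose that $X\in K(1)$ satisfies $\nabla_iX\in K(k)$ for all $i\neq j$,
where $k\leq0$. By \eqref{decomp}, $\nabla_iX\in\ell_k(y_i)+K(k-1)$ for
some $y_i\in\calC$. The identity $\nabla_h\nabla_iX=\nabla_i\nabla_hX$,
together with \eqref{stable} and \eqref{lift}, gives $\der_hy_i=\der_iy_h$
for $h,i\neq j$. So there is $y\in\calC$ with $\der_iy=y_i$ for all
$i\neq j$, and then $\nabla_i(X-\ell_k(y))\in K(k-1)$. Each coefficient of
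$X$ is changed only finitely often in this iteration, and the limit is the
required Lax operator.
\end{proof}

\section{Zakharov-Shabat equations for the Toda lattice hierarchy}
\label{sec:toda}

\subsection{Review of the Toda lattice hierarchy}

In this section $\calR=\calC^{\Integer}$, and
$\calE=\calR((\Lambda^{-1}))$ is the algebra of case (d). We also use
$\bar\calE=\calR((\Lambda))$. The reflection $s\mapsto-s$,
$\Lambda\mapsto\Lambda^{-1}$ identifies $\bar\calE$ with $\calE$, so all
notions of \secref{sec:kp} apply to $\bar\calE$, with the order now being
the degree in $\Lambda^{-1}$. A {\em difference operator} is an element of
$\calR[\Lambda,\Lambda^{-1}]$ and belongs to both algebras. We write $n_i$
and $\bar n_i$ for the two numbers attached to $B_i$. The symbols $X_+$ and
$X_-$ always refer to the non-negative and the negative powers of
$\Lambda$.

The {\em Toda lattice hierarchy} \cite{UT} is the system
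\begin{equation}
 \frac{\der Y}{\der T_k}=[(\calL^k)_+,Y],\quad
 \frac{\der Y}{\der\bar T_k}=[(\bar\calL^k)_-,Y]
 \qquad(Y=\calL,\bar\calL;\ k\geq1)
\label{toda}
\end{equation}
for $\calL=\Lambda+u_0+u_{-1}\Lambda^{-1}+\dotsb$ and
$\bar\calL=\bar u_{-1}\Lambda^{-1}+\bar u_0+\dotsb$, where $\bar u_{-1}$ is
a unit. Its flows are commuting derivations of the ring of difference
polynomials in the coefficients. So every initial value with coefficients
in $\calA^{\Integer}$ extends to a unique formal solution; see \cite{UT},
\cite{Tk}.

For difference operators we need one more hypothesis.
\begin{description}
\item[(Gcd)] Either all $n_i$ vanish, or the positive orders of the
elliptic $B_j$ have greatest common divisor $1$.
\end{description}

\subsection{Construction of the Lax operators}
\label{subsec:constr-toda}

We reduce case (d) to case (c). The tool is a version of the usual formal
block diagonalisation (cf.\ \cite{W}, \cite{DS}). We state it in a form
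which also applies to matrix operators.

\begin{lem}
\label{lem:split}
Let $\calE$ be any complete filtered associative algebra with commuting
derivations $\der_i$ which preserve the filtration. Let
$\calE=\calE'\oplus\calE''$ be a decomposition compatible with the
filtration and with the $\der_i$, where $\calE'$ is a subalgebra and
$\calE''$ is an $\calE'$-bimodule. Let $\{B_i\}$ be a ZS system in $\calE$.
Suppose that $B_j\in\sigma+\calE(n-1)$ for some $j$, where $n\geq1$,
$\sigma\in\calE'(n)$, and
\[
 [\sigma,\cdot\,]:\gr_k\calE''\to\gr_{k+n}\calE''
\]
is bijective for all $k$. Then there is $W\in1+\calE(-1)$ such that all
$B_i^W$, and all elements horizontal for $\{B_i^W\}$, lie in $\calE'$.
\end{lem}

\begin{proof}
Suppose that the $\calE''$-component of $B_j$ lies in $\calE(n-k)$ with
$k\geq1$. For $Y\in\calE''(-k)$ we have
\[
 B_j^{1+Y}-B_j=(1+Y)^{-1}\bigl([B_j,Y]-\der_jY\bigr)
 \equiv[\sigma,Y]\mod\calE(n-k-1).
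\]
A suitable $Y$ therefore moves that component into $\calE(n-k-1)$. The
product of these gauge transformations for $k=1,2,\dotsc$ converges, so we
may assume that $B_j\in\calE'$.

Now $\nabla_j$ preserves $\calE'$ and $\calE''$. It is injective on
$\calE''$, since its leading part there is $-[\sigma,\cdot\,]$. Hence
$\nabla_jX\in\calE'$ implies $X\in\calE'$. This applies to horizontal $X$,
and also to $X=B_i$ because $\nabla_jB_i=\der_iB_j$.
\end{proof}

\begin{lem}
\label{lem:poly}
Let $\{B_i\}$ be a ZS system in $\calE=\calR((\Lambda^{-1}))$ satisfying
(Gcd), with some $n_i>0$. Then there is an elliptic $W$ of order zero with
the following properties.
\begin{itemize}
\item All $B_i^W$, and all elements horizontal for $\{B_i^W\}$, have
coefficients in $\calC[s]$.
\item If $n_i>0$, the leading coefficient of $B_i^W$ lies in $\calC$.
\end{itemize}
If all elliptic $B_j$ of positive order are monic, $W$ can be chosen monic.
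\end{lem}

\begin{proof}
{\em Step 1: the leading terms.} For $n_i>0$ let
$\sigma_i=b_i\Lambda^{n_i}$ be the leading term of $B_i$. These terms
commute with each other by the last relation in \eqref{basic}. By (Gcd),
some finite product of integer powers of the invertible $\sigma_i$ has the
form $\lambda=a\Lambda$ with a unit $a$. Each
$\sigma_i\lambda^{-n_i}\in\calR$ commutes with $\lambda$, so it lies in
$\calC$.

Fix an elliptic $B_j$ of order $N\geq1$. Write
$\sigma_j\lambda^{-N}=c\rho^N$ with $c\in\calA^\times$ and
$\rho\in\calC^\times$. Replacing $\lambda$ by $\rho\lambda$, we may assume
that $\sigma_j=c\lambda^N$. Define a unit $g$ by $g(0)=1$ and
$a(s)g(s+1)=g(s)$, so that $g^{-1}\lambda g=\Lambda$. After the gauge
transformation by $g$ we have $\sigma_i\in\calC\Lambda^{n_i}$ and
$\sigma_j=c\Lambda^N$. In the monic case $g=1$. All later gauge
transformations will be monic and will not change the $\sigma_i$.

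{\em Step 2: quasi-polynomial coefficients.} We look for
$V=1+\sum_{k\geq1}v_k\Lambda^{-k}$ with $B_jV-\der_jV=cV\Lambda^N$. The
coefficient of $\Lambda^{N-k}$ in this equation expresses
$c\,(v_k(s+N)-v_k(s))$ through the $v_l$ with $l<k$. So $V$ exists, and
after the gauge transformation by $V$ we have $B_j=c\Lambda^N$.

Let $\theta$ be the shift $f(s)\mapsto f(s+1)$ on $\calR$. For
$Y=\sum_ky_k\Lambda^k$ the equation $\nabla_jY=0$ now reads
\[
 c\,(\theta^N-1)y_k=\der_jy_{k+N}.
\]
By descending induction on $k$, each $y_k$ is killed by a power of
$\theta^N-1$. In other words $y_k\in\calR_N$, where
\[
 \calR_d:=\bigoplus_{\zeta\in\Comp,\ \zeta^d=1}\zeta^s\,\calC[s].
\]
This applies to every horizontal $Y$. It also applies to $Y=B_i$, because
$\nabla_jB_i=\der_iB_j=0$.

{\em Step 3: removing the roots of unity.} Suppose that all $B_i$ and all
horizontal elements have coefficients in $\calR_d$. Let $B_h$ be elliptic
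of order $n\geq1$, with $\sigma_h=\kappa\Lambda^n$ and
$\kappa\in\calC^\times$. Decompose the algebra $\calR_d((\Lambda^{-1}))$
according to
\[
 \calR_d=\calR_{\gcd(d,n)}\oplus
 \bigoplus_{\zeta^d=1,\ \zeta^n\neq1}\zeta^s\,\calC[s].
\]
We have
\[
 [\sigma_h,\zeta^sy(s)\Lambda^k]
 =\kappa\,\zeta^s\bigl(\zeta^ny(s+n)-y(s)\bigr)\Lambda^{k+n}.
\]
If $\zeta^n\neq1$, the map $y\mapsto\zeta^ny(s+n)-y(s)$ is bijective on
$\calC[s]$, since it is the sum of $\zeta^n-1$ and an operator which lowers
the degree. So \lemref{lem:split} allows us to replace $d$ by $\gcd(d,n)$.
By (Gcd), finitely many such steps lead from $d=N$ to $d=1$, and
$\calR_1=\calC[s]$.
\end{proof}

\begin{prop}
\label{prop:lax-diff}
A ZS system in $\calE$ satisfying (Ell) and (Gcd) has a Lax operator $L$.
If (Mon) holds and all elliptic $B_j$ of positive order are monic, $L$ can
be chosen monic. If the $n_i$ are unbounded, the horizontal elements are
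exactly the elements of $\calA((L^{-1}))$.
\end{prop}

\begin{proof}
If all $n_i$ vanish, apply \lemref{lem:katz} to $X=\Lambda$. Otherwise take
$W$ from \lemref{lem:poly}. This gauge transformation preserves the numbers
$n_i$ and the ellipticity of operators of positive order. It preserves
(Mon) when $W$ is monic. Since
\[
 \calC[s]\subset\calA[s][[t]]\subset\calC^{\Integer},
\]
the new system and all its horizontal elements lie in the algebra of case
(c). Apply \propref{prop:lax} there and conjugate back by $W$.
\end{proof}

The arithmetic condition is sharp, even for monic operators.

\begin{prop}
\label{prop:sharp}
Let $S$ be a finite or infinite set of positive integers with at least two
elements. Every ZS system of operators
$B_n=\Lambda^n+\sum_{k=0}^{n-1}b_{n,k}\Lambda^k$ $(n\in S)$ has a Lax
operator in $\calE$ if and only if $\gcd S=1$.
\end{prop}

\begin{proof}
Sufficiency is contained in \propref{prop:lax-diff}. Suppose that
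$d=\gcd S\geq2$, and pick $m\neq n$ in $S$. Let $\chi(s)$ be the
characteristic function of $d\Integer$, and put
\[
 B_n=\Lambda^n+\chi\Lambda^{n-1},\qquad
 B_k=\Lambda^k\quad(k\in S,\ k\neq n).
\]
These operators commute and do not depend on $t$, so they form a ZS system.

Let $L=u_1\Lambda+u_0+\dotsb$ be horizontal. Then $[B_k,L]\in\calE(1)$ for
all $k\in S$. The coefficient of $\Lambda^m$ in $[B_m,L]$ shows that $u_0$
is $m$-periodic. The coefficients of $\Lambda^{n+1}$ and $\Lambda^n$ in
$[B_n,L]$ show that $u_1$ is $n$-periodic and that
\[
 u_0(s+n)-u_0(s)+\chi(s)u_1(s+n-1)-u_1(s)\chi(s+1)=0 .
\]
Summing over $s=0,n,\dots,(m-1)n$ gives $m\,u_1(-1)=0$. So $u_1$ is not a
unit.
\end{proof}

\subsection{Recovery of the Toda lattice hierarchy}

\begin{thm}
\label{thm:difference}
Let $\{B_i\}_{i\in I}$ be a ZS system of difference operators which
satisfies (Ell) and (Gcd) both in $\calE$ and in $\bar\calE$. After a gauge
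transformation by a unit of $\calR$, the following holds. There are a
solution $(\calL,\bar\calL)$ of the Toda lattice hierarchy and series
$T_k,\bar T_k\in\calC$ without constant terms such that:
\begin{itemize}
\item $T_k$ depends only on the $t_i$ with $n_i\geq k$, and $\bar T_k$ only
on the $t_i$ with $\bar n_i\geq k$;
\item $L=\calL(T(t),\bar T(t))$ and $\bar L=\bar\calL(T(t),\bar T(t))$ are
Lax operators, and
\begin{equation}
 B_i=\sum_{k=1}^{n_i}\frac{\der T_k}{\der t_i}(L^k)_+
 +\sum_{k=1}^{\bar n_i}\frac{\der\bar T_k}{\der t_i}(\bar L^k)_-
 \qquad(i\in I).
\label{pullback-toda}
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
\propref{prop:lax-diff} gives Lax operators $L\in\calE$ and
$\bar L\in\bar\calE$. As in Step 1 of \lemref{lem:poly}, a gauge
transformation by a unit of $\calR$ makes $L$ monic. Apply
\lemref{lem:times} to $L$ with $q=-1$ and to $\bar L$ with $q=0$. The
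remainder in \eqref{times} contains only negative powers of $\Lambda$ in
the first case, and only non-negative powers in the second. Therefore
\begin{equation}
 (B_i)_+=\der_iT_0+\sum_{k\geq1}(\der_iT_k)(L^k)_+,\qquad
 (B_i)_-=\sum_{k\geq1}(\der_i\bar T_k)(\bar L^k)_- .
\label{parts}
\end{equation}
The gauge transformation by $e^{T_0}\in\calC$ removes the term $\der_iT_0$
and leaves $L$ and $\bar L$ unchanged. This gives \eqref{pullback-toda}.

Let $(\calL,\bar\calL)$ be the solution of \eqref{toda} with initial value
$(L,\bar L)|_{t=0}$. As in the proof of \thmref{thm:kp}, we may substitute
$T(t)$ and $\bar T(t)$ into it. The resulting pair and $(L,\bar L)$ both
satisfy the Lax equations with $B_i$ expressed through the pair by
\eqref{pullback-toda}. They agree at $t=0$, so they coincide.
\end{proof}

We now turn to the problem left open in \cite{NT}. The times are
$t_1,t_2,\dotsc$ and $\bar t_1,\bar t_2,\dotsc$, and
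$\calC=\calA[[t,\bar t\,]]$.

\begin{thm}
\label{thm:toda}
Suppose that the operators
\[
 B_n=\Lambda^n+\sum_{k=0}^{n-1}b_{n,k}\Lambda^k,\qquad
 \bar B_n=\sum_{k=1}^n\bar b_{n,k}\Lambda^{-k}\qquad(n=1,2,\dotsc),
\]
attached to $t_n$ and $\bar t_n$ respectively, form a ZS system, and that
each $\bar b_{n,n}$ is a unit. Then there exist a monic Lax operator
$L\in\calE$, a Lax operator $\bar L\in\bar\calE$, a series
$T_0(t_1,t_2,\dotsc)$ and an invertible change of times
\begin{equation}
 T_n=t_n+F_n(t_{n+1},t_{n+2},\dotsc),\qquad
 \bar T_n=\bar F_n(\bar t_n,\bar t_{n+1},\dotsc)
\label{change}
\end{equation}
such that:
\begin{itemize}
\item $(L,\bar L)$ solves the Toda lattice hierarchy \eqref{toda} in the
times $(T_n,\bar T_n)_{n\geq1}$;
\item the given operators are
\begin{equation}
 B_n=\sum_{k=1}^n\frac{\der T_k}{\der t_n}(L^k)_+
 +\frac{\der T_0}{\der t_n},\qquad
 \bar B_n=\sum_{k=1}^n\frac{\der\bar T_k}{\der\bar t_n}(\bar L^k)_- .
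\label{toda-B}
\end{equation}
\end{itemize}
The Lax operators are unique up to the substitutions
$L\mapsto L+\sum_{k\leq0}c_kL^k$ and
$\bar L\mapsto\sum_{k\leq1}\bar c_k\bar L^k$, where $c_k,\bar c_k\in\calA$
and $\bar c_1\in\calA^\times$. Every such choice admits $T_0$ and a change
of times with the above properties.
\end{thm}

\begin{proof}
In $\calE$ the operators of positive order are the monic $B_n$, and in
$\bar\calE$ they are the elliptic $\bar B_n$. So \propref{prop:lax-diff}
gives a monic $L$ and an $\bar L$, both horizontal for all the times, and
it gives the uniqueness statement.

For any such pair \eqref{parts} holds without a gauge transformation. Since
$\bar B_n\in\calE(-1)$, the $T_k$ $(k\geq0)$ do not depend on $\bar t$.
Since $B_n\in\bar\calE(0)$, the $\bar T_k$ do not depend on $t$. This
proves \eqref{toda-B}. Comparing leading terms, we find that
$\der T_n/\der t_n=1$ and that $\der\bar T_n/\der\bar t_n$ is a unit.
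Together with the vanishing statement of \lemref{lem:times}, this gives the
form \eqref{change}.

If we set $t_n=\bar t_n=0$ for $n>m$, then $T_n$ and $\bar T_n$ vanish for
$n>m$. What remains is a substitution in $2m$ variables whose Jacobian
matrix is triangular with units on the diagonal, and this substitution is
invertible. As $\calC$ is the inverse limit over $m$ of these power series
rings, \eqref{change} is invertible.

Finally let $Y=L$ or $\bar L$. The Lax equations, \eqref{toda-B} and the
chain rule give
\begin{align*}
 \sum_{k=1}^n\frac{\der T_k}{\der t_n}
 \left(\frac{\der Y}{\der T_k}-[(L^k)_+,Y]\right)&=0,\\
 \sum_{k=1}^n\frac{\der\bar T_k}{\der\bar t_n}
 \left(\frac{\der Y}{\der\bar T_k}-[(\bar L^k)_-,Y]\right)&=0 .
\end{align*}
Induction on $n$ yields \eqref{toda}.
\end{proof}

The description of the horizontal elements also handles reductions.

\begin{cor}
\label{cor:red}
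Let $\calA=\Comp$ in \thmref{thm:toda}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If all $B_n$ and $\bar B_n$ are $l$-periodic in $s$, one can arrange
that $L^l=\Lambda^l$ and $\bar L^l=\Lambda^{-l}$ (the periodic reduction).
\item If all $B_n$ and $\bar B_n$ are killed by
$\der/\der t_l+\der/\der\bar t_m$, one can arrange that
$L^l=\bar L^m=B_l+\bar B_m$ (the bigraded reduction).
\end{enumerate}
\end{cor}

\begin{proof}
In (i) the operators $\Lambda^{\pm l}$ are horizontal. In (ii) the operator
$B_l+\bar B_m$ is horizontal by the second relation in \eqref{basic}. Each
of these operators therefore lies in $\Comp((L^{-1}))$ and in
$\Comp((\bar L^{-1}))$. Replace $L$ and $\bar L$ by the appropriate roots
in these two fields.
\end{proof}

Similarly, suppose that the operators in \corref{cor:monic} do not depend
on $t_l$ for some $l\in S$. Then $B_l$ is horizontal, and its monic $l$-th
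root is a Lax operator by \lemref{lem:root} (i). With this choice $L^l$ is
a differential operator, which is the Gelfand-Dickey reduction.

\section{Zakharov-Shabat equations for other hierarchies}
\label{sec:other}

Whenever all the times of a hierarchy are present below, the change of
times is triangular. Its invertibility, and the Lax equations in the new
times, then follow from the formula for the $B_i$ exactly as in the last
two paragraphs of the proof of \thmref{thm:toda}. We do not repeat this
step.

\subsection{Recovery of the BKP and CKP hierarchies}

In case (a) let $X^*$ be the formal adjoint of $X$, and put
$X^\dagger=\der^{-\nu}X^*\der^\nu$ with $\nu=1$ or $\nu=0$. This is an
involutive anti-automorphism. The BKP hierarchy ($\nu=1$) and the CKP
hierarchy ($\nu=0$) consist of the odd flows of \eqref{kp} with the
constraint $\calL^\dagger=-\calL$ \cite{DKJM}.

\begin{thm}
Let $S$ be a non-empty set of odd positive integers. Let $\{B_n\}_{n\in S}$
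be a ZS system of monic differential operators with $\ord B_n=n$ and
$B_n^\dagger=-B_n$. Then there is a Lax operator $L\in\der+\calE(-1)$ with
$L^\dagger=-L$ such that
\[
 B_n=\sum_{k\ \mathrm{odd},\ 1\leq k\leq n}
 \frac{\der T_k}{\der t_n}(L^k)_+ ,
\]
where $T_k\in\calC$ has the form \eqref{triang} for $k\in S$. If $S$
contains all odd positive integers, $L$ solves the BKP (respectively CKP)
hierarchy in the times $T_1,T_3,\dotsc$.
\end{thm}

\begin{proof}
From $B_n^\dagger=-B_n$ we get $\nabla_n(X^\dagger)=(\nabla_nX)^\dagger$.
Let $L'=\der+u_0+\dotsb$ be a monic Lax operator given by
\propref{prop:lax}. Then $(L')^\dagger=-\der+u_0+\dotsb$ is horizontal.
Hence $L=(L'-(L')^\dagger)/2$ is a Lax operator in $\der+\calE(-1)$ with
$L^\dagger=-L$.

Since $\der_nL\in\calE(-1)$, \lemref{lem:times} applies with $q=-1$. Apply
$X\mapsto-X^\dagger$ to \eqref{times}. By uniqueness $T_k=(-1)^{k+1}T_k$,
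so $T_k=0$ for all even $k\geq0$. The differential operator part of
\eqref{times} is the required formula.
\end{proof}

\subsection{Recovery of the multi-component KP hierarchy}

Here $\calE$ is the algebra of $m\times m$ matrices of microdifferential
operators, and $E_1,\dots,E_m$ are the diagonal matrix units. The unknowns
of the $m$-component KP hierarchy (at a fixed value of the charges
\cite{KL}) are $L\in\der+\calE(-1)$ and $C_\beta\in E_\beta+\calE(-1)$.
They satisfy $[L,C_\beta]=0$,
$C_\alpha C_\beta=\delta_{\alpha\beta}C_\beta$, $\sum_\beta C_\beta=1$ and
\[
 \frac{\der Y}{\der T_{\beta k}}=[(L^kC_\beta)_+,Y]
 \qquad(Y=L,C_1,\dots,C_m).
\]

\begin{thm}
Let $B_{\alpha n}\in E_\alpha\der^n+\calE(n-1)$
$(1\leq\alpha\leq m,\ n\geq1)$ be matrix differential operators forming a
ZS system with times $t_{\alpha n}$. After a gauge transformation by a
diagonal matrix of functions, we have
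\[
 B_{\alpha n}=\sum_{\beta=1}^m\sum_{k=1}^n
 \frac{\der T_{\beta k}}{\der t_{\alpha n}}(L^kC_\beta)_+ .
\]
Here $T_{\beta k}-t_{\beta k}$ is a series in the $t_{\alpha n}$ with
$n>k$, and $(L,C_1,\dots,C_m)$ solves the $m$-component KP hierarchy in the
times $T_{\beta k}$.
\end{thm}

\begin{proof}
After a linear change of $t_{11},\dots,t_{m1}$, the operator
$\sum_\alpha\alpha B_{\alpha1}$ belongs to the system. Its leading term is
$\sigma=\diag(1,\dots,m)\der$. So \lemref{lem:split} applies to the
decomposition into diagonal and off-diagonal matrices. Returning to the
original times, we obtain $W\in1+\calE(-1)$ such that all $B_{\alpha n}^W$
are diagonal.

For each $\beta$ their $\beta$-th diagonal entries form a scalar ZS system.
It satisfies (Mon), because the entry of $B_{\beta n}^W$ is monic of order
$n$. Let $g_\beta$, $L_\beta$ and $T_{\beta k}$ be given by
\propref{prop:lax} and \lemref{lem:gauge} for this system. Put
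$g=\diag(g_\beta)$ and $V=g^{-1}Wg\in1+\calE(-1)$, and define
\[
 L=V\diag(L_1,\dots,L_m)V^{-1},\qquad C_\beta=VE_\beta V^{-1}.
\]
These operators have the required form and satisfy the algebraic relations.
Since $gV=Wg$, they are horizontal for $\{B_{\alpha n}^g\}$, and
\eqref{congr} gives
\[
 B_{\alpha n}^g\equiv\sum_{\beta}\sum_{k=1}^n
 \frac{\der T_{\beta k}}{\der t_{\alpha n}}L^kC_\beta\mod\calE(-1).
\]
Take the differential operator part. The leading terms show that
$\der T_{\beta n}/\der t_{\alpha n}=\delta_{\alpha\beta}$.
\end{proof}

\subsection{Recovery of the dispersionless hierarchies}

The dispersionless KP and Toda hierarchies \cite{TT} are the systems
\eqref{kp} and \eqref{toda} in case (b), with $\epsilon=1$ and $\epsilon=0$
respectively, and with $p$ in place of $\der$ or $\Lambda$.

\begin{thm}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $\epsilon=1$, let $S$ be a non-empty set of positive integers,
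and let $\{B_n\}_{n\in S}$ be a ZS system of monic polynomials in $p$ with
$\deg B_n=n$. After a transformation $B_n(p)\mapsto B_n(p+f_x)-\der_nf$
with $f\in\calR$, there is a Lax function $L\in p+\calE(-1)$ for which
\eqref{pullback} and \eqref{triang} hold. If $S$ contains all positive
integers, $L$ solves the dispersionless KP hierarchy in the times $T_k$.
\item Let $\epsilon=0$. Then \thmref{thm:toda} holds with $p$ in place of
$\Lambda$ and with the dispersionless Toda hierarchy in place of
\eqref{toda}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) \propref{prop:lax} gives a monic Lax function $L'=p+u_0+\dotsb$. As in
the proof of \lemref{lem:gauge}, there is $f$ with $f_x=-u_0$ and
\[
 B_n\equiv\sum_{k\geq1}(\der_nT_k)(L')^k+\der_nf\mod\calE(-1).
\]
The substitution $X\mapsto\hat X=X|_{p\to p+f_x}$ preserves the bracket and
the filtration, and
$\der_n\hat X-[\hat B_n-\der_nf,\hat X]=\widehat{\nabla_nX}$. So
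$L=\widehat{L'}$ has the required properties.

(ii) The map $p\mapsto p^{-1}$, $x\mapsto-x$ identifies $\calR((p))$ with
$\calR((p^{-1}))$ and preserves the bracket. Hence \propref{prop:lax}
applies directly in both algebras. It gives a monic $L$, an $\bar L$ and
their uniqueness. The rest of the proof of \thmref{thm:toda} rests only on
\lemref{lem:times}, which is valid in case (b).
\end{proof}

\section{Concluding remarks}

We have shown that the Zakharov-Shabat equations of the Toda lattice
hierarchy determine its two Lax operators. More generally, the KP and the
Toda lattice hierarchies account for all scalar Zakharov-Shabat systems
which satisfy (Ell) and, in the difference case, (Gcd). The following
questions are not answered here.
\begin{itemize}
\item Condition (Ell) cannot be omitted, but it is not necessary for an
individual system. It would be useful to describe the singularities of the
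Lax operator along the set where the leading coefficients vanish, as in
\remref{rem:counter}.
\item When the orders have a common divisor $d>1$, the proof of
\lemref{lem:poly} stops at coefficients in $\calR_d$. We have not
classified these systems.
\item \propref{prop:hol} gives convergence in the given times. The
extension $\calL(T)$ to all the KP times is only a formal power series.
\item The multi-component Toda lattice hierarchy and the universal Whitham
hierarchy have additional discrete or logarithmic flows, which our setting
does not include.
\end{itemize}

\end{document}
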